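\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{variant}[thm]{Variant}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Set up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}}
\newcommand{\htr}{\widehat h_{\mathrm{tr}}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Continuity of transcendental asymptotic cohomology]
{Continuity of transcendental asymptotic cohomology\\ for K\"ahler manifolds}
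\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper is about the infima of Morse integrals over a real $(1,1)$-class,
which Demailly \cite{D3}\,\cite{D5} proposed as a substitute for the asymptotic
cohomology of line bundles.
Being infima of continuous functions, they are upper semi-continuous in the class.
Their algebraic models are locally Lipschitz.
To our knowledge it has remained open whether the transcendental functions are
even continuous, already on projective manifolds.
We prove that they are locally Lipschitz, with a sharp constant, in every degree
and on every compact K\"ahler manifold.

We begin with the definitions.
Put $dd^c = \frac{\ai}{2\pi}\partial\rdb$.
The Bott-Chern group $\HBC(X,\BR)$ of a compact complex manifold $X$ is the
finite dimensional space of smooth $d$-closed real $(1,1)$-forms modulo
$dd^c C^\infty(X,\BR)$.
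The notation $u \in \alpha$ always means that $u$ is a {\it smooth} form in the
class $\alpha$, and $\alpha^n$ stands for $\int_X u^n$, where $n = \dim X$.
On a compact K\"ahler manifold, a class is {\it nef} if it is a limit of K\"ahler
classes.
The manifold $X$ is in {\it Fujiki's class} $\CC$ if there is a modification
$X' \to X$ from a compact K\"ahler manifold.

\begin{setup} \label{basic}
(1) Let $X$ be a compact connected complex manifold of dimension $n \ge 1$.
For a smooth real $(1,1)$-form $u$ and $0 \le q \le n$, let $X(u,q)$ be the open
set where $u$ has $q$ negative and $n-q$ positive eigenvalues.
The {\it Morse integrals} of $u$ are
$$
  N_q(u) = \int_{X(u,q)} (-1)^q u^n \ \ge 0 .
$$

(2) The {\it transcendental asymptotic cohomology functions} on $\HBC(X,\BR)$ are
$$
  \htr^q(\alpha) = \inf_{u \in \alpha} N_q(u), \qquad
  \htr^{\le q}(\alpha) = \inf_{u \in \alpha} \sum_{j=0}^q (-1)^{q-j} N_j(u).
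$$
The second infimum could a priori be $-\infty$.
We let $h$ denote any one of these functions.
\qed
\end{setup}

\begin{thm} \label{MT}
Let $X$ and $h$ be as in Set up \ref{basic}.

(1) K\"ahler case.
Assume that $X$ is K\"ahler. Then $h$ is finite.
Let $\alpha = \alpha_1 - \alpha_2$ and $\beta = \beta_1 - \beta_2$ be differences
of nef classes, and put $A = \alpha_1 + \alpha_2$, $B = \beta_1 + \beta_2$. Then
$$
  |h(\alpha + \beta) - h(\alpha)| \le (A+B)^n - A^n .
$$

(2) Fujiki case.
Assume that $X$ is in the class $\CC$.
Then $h$ is finite and locally Lipschitz on the whole of $\HBC(X,\BR)$.
\end{thm}

Equality holds in (1) for $h = \htr^0$ and $\alpha_2 = \beta_2 = 0$, because
$\htr^0$ is the volume (see below).
The proof controls all the integrals $N_0, \ldots, N_n$ at once, and this gives
an asymptotic vanishing theorem of Andreotti-Grauert type on the boundary of the
partially positive cones.
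Call a class {\it $q$-positive} if it contains a form having at least $n-q$
positive eigenvalues at every point.

\begin{thm} \label{vanishing}
Let $X$ be a compact connected manifold in the class $\CC$, and let $\alpha$ be a
limit of $q$-positive classes.
Then for every $\ep > 0$ there exists $u \in \alpha$ with
$\sum_{j > q} N_j(u) < \ep$.
\end{thm}

Let us review what was known.
For a holomorphic line bundle $L$, the holomorphic Morse inequalities \cite{D2}
bound $\widehat h^q(L) = \limsup_k n!\,k^{-n} h^q(X, L^{\otimes k})$ from above
by $\htr^q(c_1(L))$.
K\"uronya \cite{Ku} proved that $\widehat h^q$ extends to a locally Lipschitz
function on the real N\'eron-Severi space of a projective variety, and Demailly
\cite{D3} obtained such an estimate in the directions of divisors on any compact
complex manifold.
Demailly \cite{D3}\,\cite{D4} also asked whether $\widehat h^q$ and $\htr^q$
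agree, and showed that they do on projective manifolds when $q = 0$ or $n = 2$.
For transcendental classes, the function that is understood is $\htr^0$, together
with $\htr^n(\alpha) = \htr^0(-\alpha)$.
It equals the volume by the works of Witt Nystr\"om \cite{WN},
Ko{\l}odziej-Tosatti \cite{KT} and Tosatti \cite{To} (see
\cite[Corollary 0.5]{LMMQ}), and the volume is continuous by Boucksom \cite{Bo}.
Liu-Ma-Marinescu-Qin \cite{LMMQ} recently bounded $N_0(u) - N_1(u)$ by the
volume, on projective manifolds, and on K\"ahler manifolds under a non-vanishing
hypothesis.
This gives the finiteness of $\htr^{\le 1}$ in those cases.

In the intermediate degrees there is no description of $\htr^q$ by positive
currents, and for a transcendental class there are no sheaves and no exact
sequences.
We therefore work with the forms themselves.
We do not address the equality of $\widehat h^q$ and $\htr^q$.
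Outside the class $\CC$ we only obtain a partial result, Variant
\ref{submersion}, and the continuity question stays open there.

The difficulty is that there is no bound on a form $u \in \alpha$ which almost
realizes the infimum.
If $\kappa$ is a K\"ahler form, replacing $u$ by $u + \ep\kappa$ may change the
Morse integrals by about $\ep \int_X |u|^{n-1}\kappa^n$, and this need not be
small.
We instead add a semi-positive form $T$ in the class of $\kappa$ whose support is
so thin, in the sense of pluripotential theory, that $u$ can first be replaced by
a fixed form near $\Supp T$ at an arbitrarily small cost (\S \ref{sec2}).
The cut-off is modelled on the one which Demailly \cite[\S 2]{D4} used along an
exceptional divisor.
Thin currents in a K\"ahler class were suggested as substitutes for ample divisors
in \cite{WN}, and were studied by McCleerey \cite{Mc}.
Tosatti \cite[Proposition 2.1]{To} constructed such currents with support of
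Lebesgue measure zero.
Our cut-off needs more, namely a potential which is far below its maximum on the
whole support.
We construct it by alternating two approximations by divisors, one on a Stein open
subset of $X$ (\S \ref{sec3}) and one in a coordinate ball (\S \ref{sec4}).
The second follows Duval-Sibony \cite{DS}; see also Guedj \cite{Gu}.
Running once through a finite covering by balls increases the height of the
potential by a fixed amount, so that the height is unbounded (\S \ref{sec5}).


\section{Morse Integrals} \label{sec2}

\subsection{A pointwise inequality}

For a real $(1,1)$-form $u$, let $\Phi_q(u)$ be the $(n,n)$-form equal to
$(-1)^q u^n$ on $X(u,q)$ and to $0$ elsewhere.
We put
$$
  \Phi(u) = (\Phi_0(u), \ldots, \Phi_n(u)), \qquad
  N(u) = \int_X \Phi(u) \in \BR^{n+1},
$$
and we measure such vectors by the sum of the absolute values of their components.
In particular $|\Phi(u)| = |u^n|$.

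\begin{lem} \label{pointwise}
Let $\theta, \xi, P, Q$ be real $(1,1)$-forms at a point, with $P > 0$,
$-P \le \theta \le P$ and $-Q \le \xi \le Q$. Then
$$
  |\Phi(\theta + \xi) - \Phi(\theta)| \le (P+Q)^n - P^n .
$$
\end{lem}

\begin{proof}
Consider the polynomial $p(s) = (\theta + s\xi)^n$ for $0 \le s \le 1$.
We may assume $p \not\equiv 0$.
On an interval without zeros of $p$ the signature of $\theta + s\xi$ is constant,
so that one component of $\Phi(\theta + s\xi)$ is $\pm p(s)$ and the others
vanish.
At a zero of $p$ all components vanish.
Hence the left hand side is at most $\int_0^1 |p'(s)|\,ds$.

Fix $s$, and choose an orthonormal basis for $P + sQ$ in which $\theta + s\xi$ is
diagonal.
Its eigenvalues $\lambda_j$ lie in $[-1,1]$, and the diagonal entries of $\xi$ and
$Q$ satisfy $|\xi_{ii}| \le Q_{ii}$.
Thus $|\sum_i \xi_{ii} \prod_{j \ne i} \lambda_j| \le \sum_i Q_{ii}$, which means
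$$
  |p'(s)| = n\,|(\theta + s\xi)^{n-1} \wedge \xi| \le n\,(P+sQ)^{n-1} \wedge Q .
$$
Integrating in $s$ gives the assertion.
\end{proof}

\subsection{Cutting off a potential}

We fix a smooth function $\eta : \BR \to [0,1]$ with $\eta = 0$ on
$(-\infty, 1/3]$ and $\eta = 1$ on $[2/3, \infty)$.

\begin{lem} \label{cutoff}
Let $(X,\omega)$ be a compact Hermitian manifold, let $\theta$ be a smooth real
$(1,1)$-form, let $f \in C^\infty(X,\BR)$ and let $C_0 > 0$.
There is a constant $C$ with the following property.
Let $w \in C^\infty(X,\BR)$ have maximum $m > 3$, and assume that
$|dd^c w|_\omega \le C_0$ on $\{w > 1\}$ and that
\begin{equation} \label{bounds}
  \int_X (m - w)\,\omega^n \le C_0, \qquad
  \int_X |\partial w|^2_\omega\,\omega^n \le C_0\, m .
\end{equation}
Then the form $u_w = \theta + dd^c\big(\eta(w/m) f\big)$ equals $\theta$ near
$\{w \le 1\}$, equals $u = \theta + dd^c f$ outside a set of volume at most $C/m$,
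and satisfies $|N(u_w) - N(u)| \le C/m$.
\end{lem}

\begin{proof}
We have $u_w = \theta$ on $\{w < m/3\}$, and $u_w = u$ outside
$D = \{w \le 2m/3\}$.
By \eqref{bounds}, $\int_D \omega^n \le 3C_0/m$.
Put $a = \partial w/m$.
The form $dd^c w$ enters $u_w$ only through the term
$m^{-1} f\,\eta'(w/m)\,dd^c w$, which is supported in $\{w > 1\}$.
Therefore
$$
  u_w = R + \ai\,(a \wedge \overline b + b \wedge \overline a
        + c\, a \wedge \overline a),
$$
where the $(1,1)$-form $R$, the $(1,0)$-form $b$ and the function $c$ are bounded
independently of $w$.
As $a \wedge a = 0$, a non-zero term in the expansion of $u_w^n$ contains at most
one factor $a$ and at most one factor $\overline a$.
So $|u_w^n| \le C_1 (1 + |a|_\omega^2)\,\omega^n$ with $C_1$ independent of $w$,
and \eqref{bounds} gives $\int_D |u_w^n| \le 4C_0C_1/m$.
We conclude by $|N(u_w) - N(u)| \le \int_D (|u_w^n| + |u^n|)$.
\end{proof}

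\begin{rem} \label{automatic}
Let $\kappa$ be a K\"ahler form on a compact connected manifold $X$, and let
$w \ge 0$ be smooth with $T = \kappa + dd^c w \ge 0$.
Then \eqref{bounds} holds for $\omega = \kappa$, with $C_0$ depending only on
$(X,\kappa)$.
The first inequality is the usual consequence of Green's formula at a maximum
point of $w$.
The second follows from
$$
  \int_X \tfrac{\ai}{2\pi}\,\partial w \wedge \rdb w \wedge \kappa^{n-1}
  = \int_X w\,(\kappa - T) \wedge \kappa^{n-1} \le m \int_X \kappa^n .
$$
\end{rem}

We also fix a smooth convex function $\vartheta$ on $\BR$ which is constant on
$(-\infty, 1/4]$ and satisfies $\vartheta(x) = x$ for $x \ge 1$.
Then $\vartheta > 0$, $0 \le \vartheta' \le 1$, and $\vartheta(x) > 1$ exactly
when $x > 1$.
The next lemma is the invariance under modifications of \cite[\S 2]{D4}, in the
form that we need.

\begin{lem} \label{modification}
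Let $X$ be as in Set up \ref{basic}, let $\mu : X' \to X$ be a modification from a
compact K\"ahler manifold, and let $\alpha \in \HBC(X,\BR)$.
Then $\{N(u);\ u \in \alpha\}$ is a dense subset of
$\{N(u');\ u' \in \mu^*\alpha\}$.
\end{lem}

\begin{proof}
The inclusion holds because $N(\mu^*u) = N(u)$.
Let $s \in H^0(X', K_{X'} \otimes \mu^*K_X^{-1})$ be the Jacobian of $\mu$ and let
$E$ be its zero set, so that $\mu$ maps $X' \setminus E$ biholomorphically onto
$X \setminus \mu(E)$.
Choose a smooth metric on this line bundle, and a K\"ahler form $\kappa$ such that
$-\kappa \le dd^c \log |s|^2 \le \kappa$ on $X' \setminus E$.
The smooth positive functions $w = \vartheta(t + \log |s|^2)$ satisfy
$\kappa + dd^c w \ge 0$, have $dd^c w$ uniformly bounded on $\{w > 1\}$, and have
maximum $m \to \infty$ as $t \to \infty$.

Fix $\theta \in \alpha$ and write $u' = \mu^*\theta + dd^c f$.
For $m > 3$ the function $\eta(w/m) f$ vanishes near $E$, hence is the pull-back
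of a smooth function $f_t$ on $X$.
By Lemma \ref{cutoff} and Remark \ref{automatic},
$N(\theta + dd^c f_t) \to N(u')$.
\end{proof}

\subsection{Reduction to thin representatives}

Most of the work goes into the following statement, which is proved in
\S\S \ref{sec3}--\ref{sec5}.

\begin{thm} \label{thin}
Let $(X,\kappa)$ be a compact connected K\"ahler manifold.
There are smooth functions $w \ge 0$ on $X$, with arbitrarily large maximum, such
that
$$
  \kappa + dd^c w \ge 0 \ \text{ on } X, \qquad
  \kappa + dd^c w = 0 \ \text{ on } \{w > 1\}.
$$
\end{thm}

We first deduce Theorem \ref{MT} from it.
For two classes $\alpha, \alpha'$ we put
$$
  e(\alpha, \alpha') = \sup_{u \in \alpha}\ \inf_{u' \in \alpha'} |N(u') - N(u)|
  \ \in [0, \infty].
$$
This quantity satisfies the triangle inequality, but it need not be symmetric.
Each $h$ is the infimum of a linear form in $N(u)$ with coefficients in
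$\{0, \pm 1\}$.
Hence, whenever $e(\alpha,\alpha')$ is finite,
\begin{equation} \label{h and e}
  h(\alpha') \le h(\alpha) + e(\alpha, \alpha').
\end{equation}

\begin{prop} \label{MT'}
In the situation of Theorem \ref{MT}\,(1), both $e(\alpha, \alpha + \beta)$ and
$e(\alpha + \beta, \alpha)$ are at most $(A+B)^n - A^n$.
\end{prop}

\begin{proof}
Adding one small K\"ahler class to each of $\alpha_1, \alpha_2, \beta_1, \beta_2$
does not change $\alpha$ and $\beta$.
So we may assume that these four classes are K\"ahler.

(1) We claim that
\begin{equation} \label{one step}
  e(\alpha, \alpha \pm \beta_1) \le (A + \beta_1)^n - A^n .
\end{equation}
Choose K\"ahler forms $\omega_i \in \alpha_i$ and $\kappa \in \beta_1$, and put
$\theta = \omega_1 - \omega_2$, $P = \omega_1 + \omega_2$.
Let $u = \theta + dd^c f$ be any form in $\alpha$.
Take $w$ as in Theorem \ref{thin}, with maximum $m > 3$, and put
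$T = \kappa + dd^c w$.
By Remark \ref{automatic} and Lemma \ref{cutoff}, the form $u_w \in \alpha$
satisfies $|N(u_w) - N(u)| \le C/m$, with $C$ independent of $w$.

Consider $u' = u_w \pm T \in \alpha \pm \beta_1$.
On $\{w > 1\}$ we have $T = 0$, and on $\{w \le 1\}$ we have $u_w = \theta$.
Lemma \ref{pointwise} therefore gives
$|\Phi(u') - \Phi(u_w)| \le (P+T)^n - P^n$ at every point of $X$.
Since $P$ and $T$ are closed,
$$
  |N(u') - N(u)| \le (A + \beta_1)^n - A^n + C/m .
$$
As $m$ is arbitrarily large, \eqref{one step} follows.

(2) We apply \eqref{one step} to pass from $\alpha$ to
$(\alpha_1 + \beta_1) - \alpha_2$, and once more to subtract $\beta_2$.
The sum of the two bounds is $(A+B)^n - A^n$, which proves the assertion for
$e(\alpha, \alpha + \beta)$.

(3) Let $\ell$ be a positive integer.
We apply (2) to the classes $\alpha + \frac{j}{\ell}\beta$ and
$-\frac{1}{\ell}\beta$ for $1 \le j \le \ell$, and obtain
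\begin{align*}
  e(\alpha + \beta, \alpha)
  &\le \sum_{j=1}^{\ell} \Big( \big(A + \tfrac{j+1}{\ell}B\big)^n
        - \big(A + \tfrac{j}{\ell}B\big)^n \Big) \\
  &= \big(A + \tfrac{\ell+1}{\ell}B\big)^n - \big(A + \tfrac{1}{\ell}B\big)^n .
\end{align*}
It remains to let $\ell \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
(1) The strong Morse inequality \cite[Th\'eor\`eme 0.1]{D2} says that, for a
Hermitian holomorphic line bundle $L$ with Chern form $u$,
$$
  \sum_{j=0}^q (-1)^{q-j} h^j(X, L^{\otimes k})
  \le \frac{k^n}{n!} \sum_{j=0}^q (-1)^{q-j} N_j(u) + o(k^n).
$$
Applied to the trivial bundle with an arbitrary metric, it shows
$\htr^{\le q}(0) = 0$.
Clearly also $\htr^q(0) = 0$.
Every class is a difference of K\"ahler classes, so $e$ is finite by Proposition
\ref{MT'}, and $h(\alpha) \ge -e(\alpha, 0) > -\infty$ by \eqref{h and e}.
The inequality now follows from \eqref{h and e} and Proposition \ref{MT'}.

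(2) By Lemma \ref{modification}, neither $h$ nor $e$ changes when classes are
pulled back to a K\"ahler modification.
So we may assume that $X$ has a K\"ahler class $\gamma$.
Let $\|\alpha\|$ be the smallest $a \ge 0$ such that both $a\gamma + \alpha$ and
$a\gamma - \alpha$ are nef.
This is a norm.
Taking $\alpha_1, \alpha_2 = \frac12(\|\alpha\|\gamma \pm \alpha)$, and likewise
for $\beta$, we find
\begin{equation} \label{norm}
  \max\{e(\alpha, \alpha + \beta),\, e(\alpha + \beta, \alpha)\}
  \le \big( (\|\alpha\| + \|\beta\|)^n - \|\alpha\|^n \big)\,\gamma^n .
\end{equation}
Hence $h$ is locally Lipschitz.
\end{proof}


\section{Potentials on Stein Manifolds} \label{sec3}

We turn to Theorem \ref{thin}.
The K\"ahler class need not be spanned by divisors of $X$, but this obstruction
disappears on a Stein open subset.
The same fact is used in \cite{LMMQ} for the complement of an ample divisor.

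\subsection{Divisors with real weights}

We use the following form of the $L^2$ existence theorem \cite{D1}.
Let $\Omega$ be a Stein manifold of dimension $n$ with a K\"ahler form $\gamma$,
and let $F$ be a holomorphic line bundle with a possibly singular metric whose
Chern current is $\ge \gamma$.
Then every $\rdb$-closed square integrable $F$-valued $(n,1)$-form $b$ can be
written $b = \rdb g$ with $\|g\|_{L^2} \le C_n \|b\|_{L^2}$, where $C_n$ depends
only on $n$.

\begin{prop} \label{stein}
Let $V$ be a Stein manifold with a K\"ahler form $\gamma$.
Let $K \subset V$ be compact, $x_0 \in K$ and $c > 0$.
Then there are a neighbourhood $\Omega$ of $K$ and a continuous function
$v : \Omega \to [-\infty, \infty)$ such that

(a) $v(x_0) = 0$, and $v \le c$ on $K$;

(b) on $\{v > -\infty\}$, the function $v$ is smooth and $\gamma + dd^c v = 0$.
\end{prop}

\begin{proof}
{\it Step 1: reduction to a line bundle}.
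Choose $K \subset \Omega \Subset V' \Subset V$, where $\Omega$ and $V'$ are
sublevel sets, at regular values, of a smooth strictly plurisubharmonic
exhaustion.
They are Stein, and the homology of $V'$ is finitely generated.
Since $H^2(V', \CO) = 0$, there are Hermitian holomorphic line bundles on $V'$
whose Chern forms $\xi_1, \ldots, \xi_r$ give a basis of $H^2(V', \BR)$.
Since $H^1(V', \CO) = 0$, a $d$-exact real $(1,1)$-form on $V'$ is $dd^c$-exact.
Hence
$$
  \gamma = \sum_j x_j \xi_j + dd^c \psi \quad \text{on } V'
$$
for some $x \in \BR^r$ and $\psi \in C^\infty(V', \BR)$.
If $y \in \BQ^r$ is close to $x$, the form
$\gamma_y = \sum_j y_j\xi_j + dd^c\psi$ is positive on $\overline\Omega$, and a
positive multiple of it is the Chern form of a Hermitian holomorphic line bundle.
The form $\gamma$ is a convex combination of finitely many such $\gamma_y$, and
the corresponding combination of solutions for the $\gamma_y$ is a solution for
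$\gamma$.
After rescaling, we may thus assume that $\gamma$ is the Chern form of a Hermitian
line bundle $L$ on $V'$, positive on $\overline\Omega$.

{\it Step 2: peak sections} (cf.\ \cite{Ti}).
Choose a coordinate ball $W \Subset \Omega$ centered at $x_0$, and a holomorphic
frame $\mathbf e$ of $L$ on $W$ with $|\mathbf e| \le 1$ and
$|\mathbf e(x_0)| = 1$.
This is possible because the weight is strictly plurisubharmonic, and the
pluriharmonic terms of its second order Taylor polynomial can be absorbed in the
frame.
Let $\zeta \in C_c^\infty(W)$ be equal to $1$ near $x_0$, and put
$\tau = n\zeta\log|z|^2$.
For large $k$, the metric of $L^{\otimes k} \otimes K_\Omega^{-1}$, multiplied by
$e^{-\tau}$, has Chern current $\ge \gamma$ on $\Omega$.
So we can solve $\rdb g_k = \mathbf e^{\otimes k}\,\rdb\zeta$ with
$\int_\Omega |g_k|^2 e^{-\tau}\gamma^n$ bounded independently of $k$.
Near $x_0$ the section $g_k$ is holomorphic and $e^{-\tau}$ is not integrable,
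whence $g_k(x_0) = 0$.

The holomorphic sections $s_k = \zeta\mathbf e^{\otimes k} - g_k$ have bounded
$L^2$ norms, and $|s_k(x_0)| = 1$.
The mean value inequality on coordinate balls of radius $1/k$ gives
$|s_k|^2 \le Ck^{2n}$ on $K$.
Therefore $v = k^{-1}\log|s_k|^2$ satisfies (a) and (b) for large $k$.
\end{proof}

\subsection{Caps}

Until the end of \S \ref{sec5}, $X$ is a compact connected K\"ahler manifold and
$x_0 \in X$ is a fixed point.

\begin{dfn}
A {\it cap} for a K\"ahler form $\kappa$ is a continuous function
$\rho : X \to [0,\infty)$ which, on the open set $\{\rho > 0\}$, is smooth and
satisfies $\kappa + dd^c\rho = 0$.
We put
$$
  H(\kappa) = \sup\{\rho(x_0);\ \rho \text{ is a cap for } \kappa\}.
$$
\end{dfn}

We have $0 < H(\kappa) \le \infty$.
Indeed $\kappa$ has a local potential $\varphi$ with a strict minimum
$\varphi(x_0) = 0$.
For small $a > 0$, the function $\max(a - \varphi, 0)$ on a small ball, extended
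by zero, is a cap; these are the functions used in \cite[Proposition 2.1]{To}.
Our goal is $H(\kappa) = \infty$.
The next lemma shows that it suffices to solve the equation approximately.

\begin{lem} \label{approx cap}
Let $0 < \ep < 1$, let $U \subset X$ be an open set containing $x_0$, and let
$\sigma : U \to (0,\infty)$ be smooth.
Assume that $\{\sigma \ge c\}$ is compact for every $c > 0$, and that
$$
  -\ep\kappa \le \kappa + dd^c\sigma \le \ep\kappa \quad \text{on } U .
$$
Then $H(\kappa) \ge (1-\ep)\,\sigma(x_0)$.
\end{lem}

\begin{proof}
The function $-\sigma$ is strictly plurisubharmonic.
Hence $-\log\sigma$ is a strictly plurisubharmonic exhaustion, and $U$ is Stein by
Grauert's theorem \cite{Gr}.
The form
$$
  \gamma = \kappa + (1-\ep)\,dd^c\sigma \ge \ep^2\kappa
$$
is K\"ahler on $U$.
Let $0 < c < \sigma(x_0)$, and take $v$ as in Proposition \ref{stein} for
$K = \{\sigma \ge c\}$.
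Put
$$
  \rho = \max\big( (1-\ep)\sigma + v - 3c,\ 0 \big) \ \text{ on } K, \qquad
  \rho = 0 \ \text{ on } X \setminus K .
$$
Then $\rho$ vanishes outside the compact subset $\{\sigma \ge 2c\}$ of the
interior of $K$, so it is continuous on $X$.
Where $\rho > 0$ we have $\kappa + dd^c\rho = \gamma + dd^c v = 0$.
Thus $\rho$ is a cap with $\rho(x_0) \ge (1-\ep)\sigma(x_0) - 3c$, and $c$ is
arbitrarily small.
\end{proof}


\section{Approximation in a Ball} \label{sec4}

We now approximate a cap, inside a coordinate ball, by potentials of divisors
which stay where the cap is almost zero.
The method is that of \cite{DS}.
We deal with irrational periods by passing to powers with almost trivial holonomy,
as in \cite{AGM}.

\begin{prop} \label{ball}
Let $W' \Subset W \subset \BC^n$ be concentric balls.
Let $\varphi$ be a smooth plurisubharmonic function on $W$, and let $\rho \ge 0$
be a continuous function on $W$ such that $\varphi + \rho$ is pluriharmonic on
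$\{\rho > 0\}$.
Let $\delta > 0$.
Then there is a sequence of continuous functions $v_k : W' \to [-\infty,\infty)$
such that

(a) $\varphi + v_k$ is pluriharmonic on $\{v_k > -\infty\}$;

(b) $v_k \le \max(\rho, \delta) + \delta$ on $W'$;

(c) on every compact subset of $W' \cap \{\rho > \delta\}$, the function $v_k$ is
finite for large $k$, and $v_k \to \rho$ uniformly with all derivatives.
\end{prop}

\begin{proof}
{\it Step 1: an almost holomorphic function}.
Take a ball $W''$ with $W' \Subset W'' \Subset W$, and put
$K = \overline{W''} \cap \{\rho \ge \delta/2\}$.
Cover $K$ by finitely many balls $W_j \Subset \{\rho > 0\}$, and choose
$\zeta_j \in C_c^\infty(W_j)$ with $\sum_j \zeta_j = 1$ near $K$.
On $W_j$ we write $\varphi + \rho = 2\operatorname{Re} F_j$ with $F_j$
holomorphic.
A non-empty $W_i \cap W_j$ is connected, so $F_i - F_j = \ai\,c_{ij}$ there, with
a real constant $c_{ij}$.
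By Dirichlet's approximation theorem there is a sequence of integers
$k \to \infty$ along which $e^{\ai k c_{ij}} \to 1$ for all $i, j$.
We only use these $k$, and we put
$$
  a_k = \sum_i \zeta_i\, e^{kF_i} \in C^\infty(W).
$$
Both $|a_k|^2$ and $|\rdb a_k|^2$ are at most $Ce^{k(\varphi + \rho)}$ on $W$,
with $C$ independent of $k$.
On $K \cap W_j$ we have
\begin{equation} \label{almost}
\begin{aligned}
  e^{-kF_j} a_k - 1 &= \sum_i \big(e^{\ai k c_{ij}} - 1\big)\,\zeta_i, \\
  e^{-kF_j}\,\rdb a_k &= \sum_i \big(e^{\ai k c_{ij}} - 1\big)\,\rdb\zeta_i,
\end{aligned}
\end{equation}
and the right hand sides tend to $0$ uniformly.

{\it Step 2: correction}.
The continuous function $\psi = \varphi + \max(\rho, \delta)$ is plurisubharmonic
on $W$.
Indeed it is the maximum of two plurisubharmonic functions on $\{\rho > 0\}$, and
it equals $\varphi + \delta$ on $\{\rho < \delta\}$.
We have $\varphi + \rho \le \psi$ everywhere, and
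$\varphi + \rho \le \psi - \delta/2$ on $W'' \setminus K$.
Together with \eqref{almost}, this shows that
$\int_{W''} |\rdb a_k|^2 e^{-k\psi}\,d\lambda \to 0$, where $d\lambda$ is the
Lebesgue measure.
On a ball, H\"ormander's theorem \cite[4.4.2]{Ho} solves the $\rdb$-equation in
$L^2$ for any plurisubharmonic weight, with a constant independent of the weight.
So there are functions $g_k$ on $W''$ with
\begin{equation} \label{small}
  \rdb g_k = \rdb a_k, \qquad \int_{W''} |g_k|^2 e^{-k\psi}\,d\lambda \to 0 .
\end{equation}
The function $s_k = a_k - g_k$ is holomorphic on $W''$.
We put $v_k = k^{-1}\log|s_k|^2 - \varphi$, which satisfies (a).

{\it Step 3: estimates}.
The integrals $\int_{W''} |s_k|^2 e^{-k\psi}\,d\lambda$ are bounded, and $\psi$ is
uniformly continuous on $W''$.
The mean value inequality on balls of radius $1/k$ gives
$k^{-1}\log|s_k|^2 \le \psi + o(1)$, uniformly on $W'$.
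This is (b), after discarding finitely many $k$.

On the open set $W'' \cap W_j \cap \{\rho > \delta\}$ we have
$e^{-k\psi} = |e^{-kF_j}|^2$.
By \eqref{almost} and \eqref{small}, the holomorphic functions $e^{-kF_j}s_k$
converge to $1$ in $L^2$ on this set, hence locally uniformly with all
derivatives.
Since $v_k - \rho = k^{-1}\log|e^{-kF_j}s_k|^2$ there, we obtain (c).
\end{proof}


\section{Caps of Large Height} \label{sec5}

\subsection{Changing the K\"ahler form in a ball}

\begin{prop} \label{move}
Let $g \ge 0$ be a smooth function on $X$ whose support is a compact subset of a
coordinate ball $W$.
Assume that $\kappa$ and $\kappa' = \kappa - dd^c g$ are both K\"ahler forms.
Then
$$
  H(\kappa') \ge H(\kappa) + g(x_0).
$$
\end{prop}

\begin{proof}
Let $\rho$ be a cap for $\kappa$ with $\rho(x_0) > 0$, and let
$0 < \delta < \rho(x_0)/4$.
It is enough to show $H(\kappa') \ge \rho(x_0) + g(x_0) - 4\delta$.

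(1) Write $\kappa = dd^c\varphi$ on $W$, and choose a concentric ball
$W' \Subset W$ containing $\Supp g$.
Let $v_k$ be given by Proposition \ref{ball}.
Choose $\chi \in C_c^\infty(W')$ with $0 \le \chi \le 1$ and with $\chi = 1$ on an
open neighbourhood $G_1$ of $\Supp g$.
Put $G_2 = \{\rho > 2\delta\} \subset X$ and $G = G_1 \cup G_2$.

The set $\Supp\chi \cap \{\rho \ge 2\delta\}$ is compact in
$W' \cap \{\rho > \delta\}$.
By Proposition \ref{ball}\,(c), the function $\chi(v_k - \rho)$, extended by zero,
is smooth on $G_2$ for large $k$, and it tends to $0$ uniformly on $G_2$ together
with its derivatives.
We define $\tau_k : G \to [-\infty, \infty)$ by
$$
  \tau_k = v_k + g \ \text{ on } G_1, \qquad
  \tau_k = \rho + \chi(v_k - \rho) + g \ \text{ on } G_2 .
$$
The two formulas agree on $G_1 \cap G_2$.
Thus $\tau_k$ is continuous, and it is smooth wherever it is finite.
At such points $\kappa' + dd^c\tau_k$ vanishes on $G_1$, and equals
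$dd^c(\chi(v_k - \rho))$ on $G_2$.
Hence there are positive numbers $\ep_k \to 0$ with
\begin{equation} \label{error}
  -\ep_k\kappa' \le \kappa' + dd^c\tau_k \le \ep_k\kappa'
  \quad \text{on } \{\tau_k > -\infty\}.
\end{equation}
Moreover $x_0 \in G_2$, and $\tau_k(x_0) \to \rho(x_0) + g(x_0) > 4\delta$.

(2) We claim that $\{\tau_k \ge 4\delta\}$ is compact.
On $G \setminus \Supp g$, the value of $\tau_k$ is either that of $\rho$ or a
convex combination of the values of $\rho$ and $v_k$.
By Proposition \ref{ball}\,(b), $\tau_k \le \max(\rho,\delta) + \delta$ there.
Therefore
$$
  \{\tau_k \ge 4\delta\} \subset \Supp g \cup \{\rho \ge 3\delta\}.
$$
The right hand side is a compact subset of $G$, and $\tau_k$ is continuous on $G$.
This proves the claim.

(3) By (2) and \eqref{error}, for large $k$ we can apply Lemma \ref{approx cap} to
the form $\kappa'$, the open set $U = \{\tau_k > 4\delta\}$ and the function
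$\sigma = \tau_k - 4\delta$.
It gives $H(\kappa') \ge (1 - \ep_k)(\tau_k(x_0) - 4\delta)$.
Letting $k \to \infty$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thin}}

Let $g_1, \ldots, g_r \ge 0$ be a smooth partition of unity on $X$, each $g_i$
having compact support in a coordinate ball.
For small $c > 0$, all the forms
$$
  \kappa_i = \kappa - c\,dd^c(g_1 + \cdots + g_i), \qquad 0 \le i \le r,
$$
are K\"ahler, and $\kappa_0 = \kappa_r = \kappa$.
Proposition \ref{move} gives $H(\kappa_i) \ge H(\kappa_{i-1}) + c\,g_i(x_0)$ for
every $i \ge 1$.
Consequently $H(\kappa) \ge H(\kappa) + c$, which forces $H(\kappa) = \infty$.

Let $\rho$ be a cap for $\kappa$ with $\rho(x_0)$ as large as we wish, and put
$w = \vartheta(\rho)$, with $\vartheta$ as in \S \ref{sec2}.
This function is positive.
It is smooth, because it is constant on $\{\rho < 1/4\}$, where
$\kappa + dd^c w = \kappa$.
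On $\{\rho > 0\}$ we have
$$
  \kappa + dd^c w = (1 - \vartheta'(\rho))\,\kappa
   + \vartheta''(\rho)\,\tfrac{\ai}{2\pi}\,\partial\rho \wedge \rdb\rho \ \ge 0 ,
$$
and this form vanishes on $\{\rho > 1\} = \{w > 1\}$.
Finally $\max w \ge \rho(x_0)$.
This proves Theorem \ref{thin}, and with it Theorem \ref{MT}.
\qed


\section{Proof of Theorem \ref{vanishing} and Variants} \label{sec6}

\subsection{Proof of Theorem \ref{vanishing}}

Let $\alpha^{(i)} \to \alpha$ be $q$-positive classes, and let
$u_i \in \alpha^{(i)}$ have at least $n - q$ positive eigenvalues everywhere.
Then $N_j(u_i) = 0$ for all $j > q$.
By Lemma \ref{modification}, and by \eqref{norm} on a K\"ahler modification of
$X$, we have $e(\alpha^{(i)}, \alpha) < \ep$ for large $i$.
So there is $u \in \alpha$ with $|N(u) - N(u_i)| < \ep$, and in particular
$\sum_{j > q} N_j(u) < \ep$.
\qed

\subsection{Variants}

The construction changes a given form only on a small set.

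\begin{variant}
In the situation of Theorem \ref{MT}\,(1), let $u \in \alpha$ and $\ep > 0$.
Then there is $u' \in \alpha + \beta$ which coincides with $u$ outside a set of
volume less than $\ep$, and which satisfies
$$
  \sum_{q=0}^n |N_q(u') - N_q(u)| \le (A+B)^n - A^n + \ep .
$$
\end{variant}

\begin{proof}
In part (1) of the proof of Proposition \ref{MT'}, the form $u_w \pm T$ equals $u$
on $\{w > 2m/3\}$, whose complement has volume $O(1/m)$.
Part (2) of that proof uses this construction twice.
\end{proof}

The K\"ahler assumption is only needed for the direction in which the class moves.

\begin{variant} \label{submersion}
Let $X$ be any compact connected complex manifold, and let $p : X \to Y$ be a
surjective holomorphic submersion onto a compact K\"ahler manifold.
Then $\htr^q$ is locally Lipschitz on every affine subspace
$\alpha_0 + p^*\HBC(Y,\BR)$ of $\HBC(X,\BR)$.
The same holds for $\htr^{\le q}$, provided that it is finite at one point of the
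subspace.
\end{variant}

\begin{proof}
Let $\omega$ be a Hermitian form on $X$.
We may assume $d = \dim Y \ge 1$.
Since $\HBC(Y,\BR)$ has a basis of K\"ahler classes, it suffices by
\eqref{h and e} to show the following.
For a fixed K\"ahler form $\kappa$ on $Y$ with class $\beta$, we have
$e(\alpha, \alpha \pm s\,p^*\beta) \le Cs$ for $0 \le s \le 1$, uniformly for
$\alpha$ in a bounded set.

Such classes have representatives $\theta$ with
$-a\omega \le \theta \le a\omega$, for a fixed $a > 0$.
Take $w$ on $Y$ as in Theorem \ref{thin}, and put $T = \kappa + dd^c w$.
The fiber integrals $p_*(\omega^{n-j})$ are smooth forms on $Y$.
Hence $w \circ p$ satisfies the assumptions of Lemma \ref{cutoff} with a constant
independent of $w$, and for $1 \le j \le d$,
$$
  \int_X p^*T^j \wedge \omega^{n-j} \le C_1 \int_Y T^j \wedge \kappa^{d-j}
  = C_1 \int_Y \kappa^d .
$$
For $u = \theta + dd^c f$, put $u' = u_{w \circ p} \pm s\,p^*T$.
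As in the proof of Proposition \ref{MT'}, Lemmas \ref{pointwise} and \ref{cutoff}
give
$$
  |N(u') - N(u)| \le \int_X \big( (a\omega + s\,p^*T)^n - (a\omega)^n \big) + o(1)
$$
as $\max w \to \infty$.
The integral is at most $Cs$, with $C$ independent of $u$ and $w$.
\end{proof}


\end{document}
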